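# A short proof of the L²-Dolbeault resolution on singular complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Watanabe's L²-Dolbeault resolution for singular Hermitian metrics on complex spaces directly from the Bochner–Kodaira–Nakano inequality for smooth metrics. The proof uses one explicit potential and one passage to the limit, by dominated convergence. An elementary gluing formula then gives the global L² estimate and Nadel vanishing on weakly pseudoconvex spaces, without Demailly's regularization theorem or resolution of singularities.

## 1. Introduction

Let $X$ be a reduced, second countable complex space of pure dimension $n\ge1$. Smooth functions, Hermitian metrics and plurisubharmonic (psh) functions on $X$ are, locally, restrictions of such objects from $\mathbb C^N$.

Let $(E,h_E)$ be a holomorphic vector bundle with a smooth metric. Let $(L,h)$ be a holomorphic line bundle with a singular metric, locally $h=e^{-\varphi}$ with $\varphi\in L^1_{loc}$. Put $F=E\otimes L$. For $F$-valued forms and a Hermitian metric $\omega$, write
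$$\|u\|^2=\|u\|^2_{\omega,h}=\int|u|^2_{\omega,h_E\otimes h}\,dV_\omega .$$

For $U\subset X$ open, $\mathscr L^q(U)$ consists of the measurable $F$-valued $(n,q)$-forms $u$ on $U_{reg}$ such that $u$ and $\bar\partial u$ have finite norm on $K\cap X_{reg}$ for every compact $K\subset U$. Here $\bar\partial$ is taken in the sense of distributions on $U_{reg}$. The sheaf $\omega_X^{GR}(h)$ consists of the holomorphic $n$-forms $s$ on $U_{reg}$ with $i^{n^2}s\wedge\bar s\,e^{-\varphi}$ integrable on these same sets.

The main theorem of Watanabe's paper is the following.

**Theorem A** ([W, Theorem 1.1]). *If the local weights of $h$ are quasi-psh, then*
$$0\to\omega_X^{GR}(h)\otimes\mathcal O_X(F)\to\mathscr L^0\xrightarrow{\bar\partial}\mathscr L^1\xrightarrow{\bar\partial}\cdots$$
*is a fine resolution. Hence $H^q(X,\omega_X^{GR}(h)\otimes\mathcal O_X(F))\cong H^q(\Gamma(X,\mathscr L^\bullet))$ for all $q$.*

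We also reprove its two global companions. In both, $q\geq1$ and $X$ is *weakly pseudoconvex*, meaning that it has a smooth psh exhaustion $\Psi\ge0$. Both assume that
$$i\Theta_E\ge0\ \text{ on all tensors of rank at most } n-q+1\text{ over }X_{reg}.\tag{E}$$
This is $m$-semipositivity for $m=\min\{n-q+1,\operatorname{rank}E\}$. Nakano semipositivity implies it for every $q$.

**Theorem B** (cf. [W, Theorem 1.3]). *Let $\omega$ be a Hermitian metric and $\varepsilon\ge0$ a continuous function on $X$, with $i\Theta_h\ge\varepsilon\omega$ on $X_{reg}$. The metric $h$ need only be given over $X_{reg}$. Assume that either*

*(i) $\omega$ is Kähler, or*

*(ii) $q=1$ and $\varepsilon>0$ on $X$.*

*If $f\in\mathscr L^q(X)$ is $\bar\partial$-closed and $C_f:=\frac1q\int\varepsilon^{-1}|f|^2dV_\omega<\infty$, then $f=\bar\partial u$ on $X_{reg}$ for some $u$ with $\|u\|^2\le C_f$.*

**Theorem C** ([W, Theorem 1.4]). *Suppose the local weights of $h$ are strictly psh. If $X$ is Kähler, or if $q=1$, then $H^q(X,\omega_X^{GR}(h)\otimes\mathcal O_X(F))=0$.*

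### Previous proofs

For smooth metrics, Theorem A is due to Pardon–Stern [PS] and Ruppenthal [R]. Sera [Se] recently extended and streamlined their argument. These proofs construct complete metrics whose potentials have bounded gradient, apply the Donnelly–Fefferman–Ohsawa theorem, and take a weak limit of solutions.

For singular metrics, the shortest proof I know is that of Shentu–Zhao [SZ]. They treat line bundles, which suffices because $E$ is locally trivial. Like [W], they quote Demailly's existence theorem for singular weights and incomplete Kähler metrics [D82, Théorème 5.1]. That theorem contains the difficulty. Its proof uses a global regularization theorem [D82, Théorème 9.1], an estimate with error terms, and weak limits of approximate solutions.

In a local situation one can instead smooth the weight on Stein subsets, as is well known. One then needs the existence theorem for incomplete metrics [D82, Théorème 4.1], itself proved by a weak limit, followed by a further weak limit.

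### What is new

1. **A direct proof of Theorem A (§§2–3).** We add the same *nonnegative* function $\psi/\nu$ to the Kähler potential and to the smoothed weight. The metric becomes complete, the curvature still dominates it, and the norm of the datum can only decrease. We then let $\nu\to\infty$ in an inequality between numbers and solve the equation once. No $\bar\partial$-existence theorem is quoted. There is no twisted estimate, weak limit, extension across analytic sets, or desingularization.

2. **An elementary proof of Theorems B and C (§§4–6).** One gluing formula replaces Demailly's regularization theorem and supplies the complete metrics. It also shows that $X_{reg}\setminus A$ has a complete Kähler metric whenever $X$ is weakly pseudoconvex and Kähler and $A$ is analytic. So both questions at the end of [W, §4] have negative answers.

3. **The non-Kähler case (§6).** The argument in [W] uses a complete Kähler metric on the regular part of a sublevel set. A compact non-Kähler Moishezon manifold has none. The sequel [W2] obtains Stein Zariski-open subsets by desingularization, Demailly approximation and Takayama's embedding theorem. We use only Theorem B(i) on small charts.

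The non-Kähler clause of [W, Theorem 1.3] also allows $\varepsilon$ to have zeros. I do not prove that case, which is not needed for Theorems A and C. Those two theorems are proved at full strength.

Several ingredients are classical. Section 2 is the method of Hörmander and Andreotti–Vesentini [H, AV]. Complete metrics with bounded potential go back to Grauert [G]. Approximation by complete metrics in bidegree $(n,q)$ is due to Demailly and Ohsawa [D82, O]. Gluing by $\log\sum\zeta_j^2e^{v_j}$ and the use of local Bergman kernels come from [D92]. The comparison of convolutions in Lemma 4 follows Błocki–Kołodziej [BK].

## 2. Duality and the basic inequality

Let $(M,\eta)$ be a Hermitian manifold of dimension $n$ carrying $F$, with $h$ locally bounded below. Fix $1\le q\le n$.

A *test form* is a smooth, compactly supported, $F^*$-valued $(0,n-q)$-form $\beta$. Forms with values in $F^*$ are measured with the dual metric, so their weight $e^{+\varphi}$ is locally bounded. The pairing $\int u\wedge v$ identifies the $L^2$ space of $F$-valued $(n,k)$-forms isometrically with the dual of the $L^2$ space of $F^*$-valued $(0,n-k)$-forms.

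**Lemma 1.** *Let $f$ be an $L^2_{loc}$ form of type $(n,q)$. The equation $\bar\partial u=f$ has a solution with $\|u\|^2\le C$ if and only if*
$$\Big|\int f\wedge\beta\Big|^2\le C\,\|\bar\partial\beta\|^2\quad\text{for all test forms }\beta.\tag{1}$$

*Proof.* The equation means $\int f\wedge\beta=\pm\int u\wedge\bar\partial\beta$, which gives (1). Conversely, (1) says that $\bar\partial\beta\mapsto\pm\int f\wedge\beta$ is a well-defined functional of norm at most $\sqrt C$. The Riesz theorem gives $u$. ∎

We need two pointwise facts.

- If a real $(1,1)$-form $\theta$ is diagonal with $\eta$-eigenvalues $\theta_j$, then $[\theta,\Lambda_\eta]$ multiplies $dz_1\wedge\dots\wedge dz_n\wedge d\bar z_J$ by $\sum_{j\in J}\theta_j$.
- Let $\eta\ge\omega$, with eigenvalues $\mu_j\ge1$ in an $\omega$-orthonormal frame diagonalizing $\eta$. Put $\mu_J=\prod_{j\in J}\mu_j$. An $(n,k)$-form $f$ with coefficients $f_J$ satisfies
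$$|f|_\eta^2\,dV_\eta=\sum_J\mu_J^{-1}|f_J|^2\,dV_\omega\le|f|^2_\omega\,dV_\omega,\tag{2}$$
with equality if $k=0$.

Our one analytic input is the Bochner–Kodaira–Nakano inequality [D, Chapter VII]. If $\eta$ is Kähler and $h$ is smooth, then every smooth compactly supported $(n,q)$-form $b$ satisfies
$$\int\langle[i\Theta_F,\Lambda_\eta]b,b\rangle\,dV_\eta\le\|\bar\partial b\|^2+\|\bar\partial^*b\|^2 .$$
By Friedrichs mollification, this holds for every compactly supported $b$ with $b,\bar\partial b,\bar\partial^*b\in L^2$.

**Lemma 2.** *Let $\eta$ be Kähler, $h$ smooth and $\beta$ a test form. Let $Z$ be the Hilbert space of $\bar\partial$-closed $L^2$ forms of type $(n,q)$. Define $a\in Z$ by $(f,a)=\int f\wedge\beta$ for all $f\in Z$. For $\chi\in C_c^\infty(M,[0,1])$ and $t=\sup|\bar\partial\chi|_\eta$,*
$$\int\chi^2\langle[i\Theta_F,\Lambda_\eta]a,a\rangle\,dV_\eta\le t^2\|a\|^2+\big(\|\bar\partial\beta\|+t\|a\|\big)^2.$$

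*Proof.* If $v$ is a smooth compactly supported $(n,q-1)$-form, then $\bar\partial v\in Z$. So
$$|(\bar\partial v,a)|=\Big|\int v\wedge\bar\partial\beta\Big|\le\|v\|\,\|\bar\partial\beta\|.$$
Thus the distribution $\bar\partial^*a$ lies in $L^2$ and has norm at most $\|\bar\partial\beta\|$. Now take $b=\chi a$. ∎

## 3. Proof of Theorem A

The sheaves $\mathscr L^q$ are modules over the smooth functions on $X$, so they are fine. A $\bar\partial$-closed $(n,0)$-form in $L^2_{loc}$ is holomorphic, and $|s|^2dV=i^{n^2}s\wedge\bar s$ for scalar $(n,0)$-forms. So the kernel in degree $0$ is $\omega_X^{GR}(h)\otimes\mathcal O_X(F)$ by definition.

**Setting.** A *chart* is a set $U=X\cap\{|z|<1\}$, where $z$ embeds a neighbourhood of $\overline U$ as a closed analytic subset of a larger ball in $\mathbb C^N$.

Let $f$ be a closed germ of $\mathscr L^q$, with $q\ge1$. Take a chart around the given point so small that $f$ has finite norm on $M=U_{reg}$ and the bundles are trivial near $\overline U$. We may replace all metrics by comparable ones and work componentwise. So we may assume
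$$E=\mathcal O,\qquad\omega=i\partial\bar\partial|z|^2,\qquad h=e^{-\varphi-|z|^2},$$
with $\varphi$ psh near the closed unit ball of $\mathbb C^N$. We may also assume $U\setminus M=U\cap\{g=0\}$, where $g$ is a tuple of holomorphic functions with $|g|^2<e^{-e}$.

**The potential.** On $M$ put
$$s=-\log|g|^2,\qquad\rho=\log\log s>0,\qquad\tau=e^{-\rho}=\frac1{\log s}\in(0,1).$$
Then
$$i\partial\bar\partial\log\tau=-\frac{i\partial\bar\partial s}{s\log s}+(1+\log s)\,i\partial\rho\wedge\bar\partial\rho .$$
Since $-s$ is psh, it follows that
$$i\partial\bar\partial\tau\ \ge\ \tau\,i\partial\bar\partial\log\tau\ \ge\ i\partial\rho\wedge\bar\partial\rho.\tag{3}$$
The function $\rho_0=-\log(1-|z|^2)\ge0$ satisfies $i\partial\bar\partial\rho_0\ge i\partial\rho_0\wedge\bar\partial\rho_0$. Put $\psi=\tau+\rho_0\ge0$.

Let $\varphi_\nu$ be the usual convolutions of $\varphi$ in $\mathbb C^N$. They are smooth and psh, and they decrease to $\varphi$ at every point. Define
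$$\eta_\nu=i\partial\bar\partial\big(|z|^2+\psi/\nu\big),\qquad h_\nu=\exp\big(-\varphi_\nu-|z|^2-\psi/\nu\big),$$
and write $\|\cdot\|_\nu$ for the corresponding norms on $M$. These metrics have three properties.

- We have $i\Theta_{h_\nu}\ge\eta_\nu$, so the curvature operator on $(n,q)$-forms is at least $q$.
- We have $\eta_\nu\ge\omega$ and $h_\nu\le h$, so $\|f\|_\nu\le\|f\|$ by (2).
- The function $\rho+\rho_0$ is proper on $M$, and $|\bar\partial(\rho+\rho_0)|_{\eta_\nu}\le2\sqrt\nu$.

**The estimate.** Fix $\nu$ and a test form $\beta$. Let $\kappa\in C_c^\infty(\mathbb R,[0,1])$ equal $1$ near $0$. Apply Lemma 2 with $\chi=\kappa((\rho+\rho_0)/k)$ and let $k\to\infty$. Then $\chi\to1$ and $t\to0$, so $q\|a\|_\nu^2\le\|\bar\partial\beta\|_\nu^2$. Therefore
$$\Big|\int f\wedge\beta\Big|^2=|(f,a)_\nu|^2\le\frac1q\,\|f\|^2\,\|\bar\partial\beta\|^2_\nu .$$

On the compact support of $\beta$, the metrics $\eta_\nu$ converge uniformly to $\omega$, and the bounded functions $h_\nu^{-1}$ decrease to $h^{-1}$. Hence $\|\bar\partial\beta\|_\nu\to\|\bar\partial\beta\|$, and (1) holds with $C=\|f\|^2/q$.

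Lemma 1 gives a form $u$ of finite norm on $U_{reg}$ with $\bar\partial u=f$. Thus $u\in\mathscr L^{q-1}(U)$, and the complex is exact. The isomorphism follows because fine resolutions compute cohomology. ∎

This completes the proof of the main theorem. The remaining sections concern Theorems B and C.

## 4. A gluing formula

Let $\zeta_j\ge0$ be smooth cutoff functions with locally finite supports. Let $v_j$ be smooth near $\operatorname{supp}\zeta_j$. Put
$$W=\sum\zeta_j^2e^{v_j},\qquad p_j=\zeta_j^2e^{v_j}/W,\qquad b_j=v_j+\log\zeta_j^2 .$$
Where $W>0$, differentiation gives
$$i\partial\bar\partial\log W=\sum_jp_j\,i\partial\bar\partial v_j+R,\tag{4}$$
$$R=\sum_jp_j\,i\partial\bar\partial\log\zeta_j^2+\sum_{j<k}p_jp_k\,i\partial(b_j-b_k)\wedge\bar\partial(b_j-b_k).$$
At a given point only the indices with $\zeta_j>0$ count, since the other terms of $W$ vanish there to fourth order. For a Hermitian metric $\omega$,
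$$\zeta_j^2\,i\partial\bar\partial\log\zeta_j^2=2\zeta_j\,i\partial\bar\partial\zeta_j-2i\partial\zeta_j\wedge\bar\partial\zeta_j\ge-C_j\omega.\tag{5}$$

When $\sum\zeta_j^2=1$, the remainder has two properties.

**(G1)** $R\ge-C\max_{j,k}e^{v_j-v_k}\,\omega$, where locally $C$ depends only on $\omega$ and the $\zeta_j$. This follows from (5) and $W\ge\min_ke^{v_k}$.

**(G2)** At a fixed point, $R$ is a continuous function of the differences $v_j-v_k$ and their differentials. It vanishes when these vanish, as one sees by taking all $v_j=0$ in (4).

**Lemma 3 (complete metrics).** *Let $X$ be weakly pseudoconvex with a Hermitian metric $\omega$. Let $A$ be a closed analytic subset of $X_{reg}$, possibly empty. There is a smooth function $\psi$ on $M=X_{reg}\setminus A$ such that $\omega+i\partial\bar\partial\psi$ is a complete Hermitian metric.*

*Proof.* Cover $X_{sing}$ by sets $\{\zeta_k>0\}$ with small compact supports, locally finite in $X$. Cover $A$ likewise inside $X_{reg}$. Near $\operatorname{supp}\zeta_k$, choose a tuple $g_k$ defining $X_{sing}$ or $A$ respectively, and form $\rho_k,\tau_k$ as in §3. By (3) and (5),
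$$i\partial\bar\partial(\zeta_k^2\tau_k)\ge\zeta_k^2\tau_k\,i\partial\bar\partial\log(\zeta_k^2\tau_k)\ge\zeta_k^2\,i\partial\rho_k\wedge\bar\partial\rho_k-C_k\omega .$$
Choose $\delta_k>0$ with $\sum\delta_kC_k\le\frac12$, and put $\psi=\Psi^2+\sum\delta_k\zeta_k^2\tau_k$. The sum is locally finite on $M$, and
$$\omega+i\partial\bar\partial\psi\ge\tfrac12\omega+2i\partial\Psi\wedge\bar\partial\Psi+\sum\delta_k\zeta_k^2\,i\partial\rho_k\wedge\bar\partial\rho_k .$$

Consider a path $[0,1)\to M$ of finite length. Then $\Psi$ is bounded along it, so it stays in a compact subset of $X$. Its $\omega$-length is finite, so it converges to some $x\in X$. If $x\notin M$, choose $k$ with $\zeta_k(x)>0$ and $g_k(x)=0$. Then $\rho_k\to\infty$ along the path, which contradicts finite length. ∎

**Lemma 4 (smoothing).** *Let $(M,\eta)$ be a Hermitian manifold. Suppose $i\Theta_h\ge\theta$ for a continuous form $\theta\ge0$. There are smooth metrics $h_\nu$ increasing to $h$ almost everywhere, with*
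$$i\Theta_{h_\nu}\ge\theta-\lambda_\nu\eta,$$
*where the functions $\lambda_\nu\ge0$ are locally uniformly bounded and tend to $0$ almost everywhere.*

*Proof.* After a change on a null set, the weights of $h$ are psh. Choose $\zeta_j$ with $\sum\zeta_j^2=1$, compactly supported in coordinate patches that trivialize $L$. In the $j$-th patch, convolve the weight with a radial kernel of radius $r_j/\nu$, where $r_j>0$ is small. This gives smooth metrics $h_{j,\nu}\uparrow h$ near $\operatorname{supp}\zeta_j$. Define
$$h_\nu^{-1}=\sum_j\zeta_j^2\,h_{j,\nu}^{-1}.$$
Let $\lambda_\nu(x)$ be the least nonnegative number for which the required inequality holds at $x$. It is continuous in $x$.

Work near a point, in a single frame of $L$, with $\nu$ large. Changes of frame add pluriharmonic functions, which convolution preserves. So the weight $v_j$ of $h_{j,\nu}$ is the convolution, in the $j$-th coordinates, of one psh function $\varphi$. The weight of $h_\nu$ is $\log W$.

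We have $i\partial\bar\partial v_j\ge\theta-o(1)\eta$ locally uniformly. Psh functions lie in $W^{1,1}_{loc}$, so Lebesgue's differentiation theorem gives $v_j\to\varphi$ and $dv_j\to d\varphi$ almost everywhere. By (4) and (G2), $\lambda_\nu\to0$ almost everywhere.

By (G1), it remains to prove $v_j-v_k=O(1)$. All bounds below are locally uniform in $x$ as $r\to0$. Let $S_j(x,r)$ be the maximum of $\varphi$ on the closed ball $B(x,r)$ in the $j$-th coordinates. It is increasing and convex in $\log r$. Hence $S_j(x,Kr)-S_j(x,r)=O(1)$ for each fixed $K>0$. Coordinate changes are locally bi-Lipschitz, so also $S_j(x,r)-S_k(x,r)=O(1)$.

Finally, choose $y\in B(x,r)$ with $\varphi(y)=S_j(x,r)$. The function $w=S_j(x,3r)-\varphi$ is nonnegative and superharmonic on $B(y,2r)\supset B(x,r)$. Its mean over $B(y,2r)$ is at most $w(y)=O(1)$. So the convolution of $\varphi$ at $x$ with radius $r$ equals $S_j(x,r)+O(1)$. Thus $v_j-v_k=O(1)$. ∎

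## 5. The global estimate and Nadel vanishing

**Proposition 5.** *Let $(M,\eta)$ be a complete Kähler manifold and $\omega\le\eta$ a Hermitian metric. Assume (E) and $i\Theta_h\ge\varepsilon\omega$ on $M$, with $\varepsilon\ge0$ continuous. Let $f$ be a closed $(n,q)$-form with $\|f\|_{\omega,h}<\infty$ and $C_f<\infty$, where $C_f$ is computed with $\omega$. Then every test form satisfies*
$$\Big|\int f\wedge\beta\Big|^2\le C_f\,\|\bar\partial\beta\|^2_{\eta,h}.$$

*Proof.* Take $h_\nu$ from Lemma 4 with $\theta=\varepsilon\omega$. Write $\|\cdot\|_\nu=\|\cdot\|_{\eta,h_\nu}$ and $\|\cdot\|=\|\cdot\|_{\eta,h}$. Fix $\beta$, and let $a_\nu\in Z_\nu$ be given by Lemma 2 for $h_\nu$.

*The forms $a_\nu$ converge.* Put $\gamma_\nu=\|a_\nu\|_\nu^2=\int a_\nu\wedge\beta$. For $k\ge\nu$ we have $a_k\in Z_\nu$ and $(a_k,a_\nu)_\nu=\gamma_k$. Hence
$$\|a_k-a_\nu\|_\nu^2=\|a_k\|_\nu^2-2\gamma_k+\gamma_\nu\le\gamma_\nu-\gamma_k .$$
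So $\gamma_\nu$ decreases to some $\gamma$, and $a_\nu$ converges in $Z_1$ to some $a$. Fatou's lemma, along an almost everywhere convergent subsequence, gives
$$\|a\|^2\le\gamma,\qquad\|a-a_\nu\|_\nu^2\le\gamma_\nu-\gamma\to0.\tag{6}$$
In particular, $\int f\wedge\beta=\lim(f,a_\nu)_\nu=(f,a)$.

*The curvature loss disappears.* We have $[i\Theta_E,\Lambda_\eta]\ge0$ on $(n,q)$-forms. Indeed, its quadratic form is a sum of values of $i\Theta_E$ on tensors of rank at most $n-q+1$ [D, Chapter VII, §7].

Put $B=[\varepsilon\omega,\Lambda_\eta]\ge0$. Lemma 2 gives
$$\big(\chi^2(B-q\lambda_\nu)a_\nu,a_\nu\big)_\nu\le t^2\gamma_1+\big(\|\bar\partial\beta\|_\nu+t\sqrt{\gamma_1}\big)^2 .$$
For fixed $\chi$, the operators $\chi^2(B-q\lambda_\nu)$ are uniformly bounded. By (6), replacing $a_\nu$ by $a$ changes the left side by $o(1)$. By dominated convergence, the left side tends to $(\chi^2Ba,a)$, and $\|\bar\partial\beta\|_\nu\to\|\bar\partial\beta\|$. Completeness lets us take $\chi\to1$ with $t\to0$. Therefore
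$$\int\langle Ba,a\rangle\,dV_\eta\le\|\bar\partial\beta\|^2.$$

*Conclusion.* The form $f$ vanishes almost everywhere on $\{\varepsilon=0\}$. Elsewhere, in the notation of (2),
$$\langle B^{-1}f,f\rangle\,dV_\eta=\sum_J\frac{|f_J|^2}{\varepsilon\sum_{j\in J}\mu_J/\mu_j}\,dV_\omega\le\frac{|f|_\omega^2}{q\varepsilon}\,dV_\omega .$$
The Cauchy–Schwarz inequality gives $|(f,a)|^2\le C_f\|\bar\partial\beta\|^2$. ∎

**Proof of Theorem B(i).** Let $\beta$ be a test form on $X_{reg}$. Its support lies in some $X_c=\{\Psi<c\}$. The form $f$ has finite norm on $X_c$, and $X_c$ is weakly pseudoconvex with exhaustion $1/(c-\Psi)$. Lemma 3 gives a complete Kähler metric $\eta_0$ on $(X_c)_{reg}$.

Apply Proposition 5 with $\eta=\omega+\delta\eta_0$ and let $\delta\to0$. This proves (1) for the metric $\omega$, with $C=C_f$. Lemma 1 finishes the proof. ∎

**Proof of Theorem C.** Take a Hermitian metric $\omega$ on $X$, Kähler if $q>1$. A partition of unity gives a continuous $\varepsilon>0$ on $X$ with $i\Theta_h\ge\varepsilon\omega$.

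Let $f\in\mathscr L^q(X)$ be closed. Choose a smooth convex increasing function $\kappa$ that grows so fast that $C_f<\infty$ for the metric $he^{-\kappa\circ\Psi}$. Theorem B gives $u\in\mathscr L^{q-1}(X)$ with $\bar\partial u=f$. Theorem A now gives the vanishing. ∎

When $X$ is not Kähler, this uses Theorem B(ii), which we now prove.

## 6. The non-Kähler case

We use two more textbook facts on manifolds.

- If $\varphi$ is psh and locally integrable, then $e^{-\varphi}$ is locally integrable on a dense open set [H, §4.4].
- Locally square integrable holomorphic functions extend across nowhere dense analytic sets.

**Lemma 6.** *Suppose $i\Theta_h\ge\varepsilon\omega$ on $X_{reg}$, with $\varepsilon>0$ continuous on $X$. For each open $\Omega\Subset X$, there are a nowhere dense closed analytic set $A\subset\Omega_{reg}$ and a Kähler metric $\eta\ge\omega$ on $\Omega_{reg}\setminus A$.*

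*Proof.* Choose finitely many charts $(U_j,z^j)$ and functions $0\le\zeta_j\in C_c^\infty(U_j)$ with $\sum\zeta_j^2=1$ on $\Omega$. Put $\omega_j=i\partial\bar\partial|z^j|^2$. Choose $c>0$ with $i\Theta_h\ge c\,\omega_j$ and $\omega_j\ge c\,\omega$ on each $(U_j)_{reg}$. Theorem B(i) applies on $(U_j,\omega_j)$.

For $m\ge1$, let $H_j$ be the Hilbert space of holomorphic $L^m$-valued $n$-forms on $(U_j)_{reg}$ with finite $h^m$-norm. In a local frame, its Bergman kernel is the smooth function
$$K_j(x)=\sup\{|s(x)|^2:s\in H_j,\ \|s\|\le1\}.$$
The zero set of $K_j$ is the common zero set of $H_j$, hence analytic. Constants below are independent of $m$.

*Step 1: the kernels are generically nonzero and comparable.* Let $\chi$ be a cutoff equal to $1$ near $x\in(U_j)_{reg}$. Let $s$ be a square integrable holomorphic $L^m$-valued $n$-form on the regular part of a neighbourhood of $\operatorname{supp}\chi$.

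Solve $\bar\partial u=\bar\partial\chi\wedge s$ on $(U_j)_{reg}$ by Theorem B(i), using the metric $h^m|z^j-z^j(x)|^{-2n}$. Then $u$ is holomorphic near $x$ and vanishes at $x$. So $\chi s-u\in H_j$ has the value $s(x)$ at $x$.

First take for $s$ a local frame near a point where $h^m$ is locally integrable. This shows that $K_j>0$ on a dense set.

Next take $s\in H_k$ and a fixed $\chi\in C_c^\infty(U_k)$ equal to $1$ near $\operatorname{supp}\zeta_k$. For regular $x\in\operatorname{supp}\zeta_j\cap\operatorname{supp}\zeta_k$, the function $|z^j-z^j(x)|$ is at most $2$ on $U_j$ and is uniformly bounded below on $U_j\cap\operatorname{supp}\bar\partial\chi$. So the norm of $\chi s-u$ is at most a constant times $\|s\|$. Hence
$$K_k\le CK_j\quad\text{on }\operatorname{supp}\zeta_j\cap\operatorname{supp}\zeta_k\cap X_{reg}.\tag{7}$$

*Step 2: $i\partial\bar\partial\log K_j\ge mc\,\omega_j$ where $K_j>0$.* Fix such a point $x$ and an $\omega_j$-unit tangent vector $\xi$ at $x$. Choose a holomorphic affine function $l$ of $z^j$ with $l(x)=0$, with $|dl|=1$ in the ambient space, and with $|dl(\xi)|=1$. Let $s\in H_j$ be a unit vector orthogonal to all elements vanishing at $x$.

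For every $s'\in H_j$ we have $(s',\bar ls)=(ls',s)=0$. Thus $\bar ls$ is the solution of least norm of $\bar\partial u=d\bar l\wedge s$. By Theorem B(i), $\|ls\|^2\le1/(mc)$. Since $ls\perp s$,
$$K_j\ge|s|^2+\frac{|ls|^2}{\|ls\|^2}\ge|s|^2\big(1+mc\,|l|^2\big),$$
with equality at $x$. Comparing the Levi forms of the logarithms at $x$ in the direction $\xi$ proves the claim.

*Step 3: gluing.* Let $A\subset\Omega_{reg}$ be the zero set of $W=\sum\zeta_j^2K_j$. By (7), it coincides with $\{K_j=0\}$ on $\{\zeta_j>0\}$. So it is analytic and nowhere dense.

Off $A$, the closed form $\eta=i\partial\bar\partial\log W$ does not depend on the frame. By (4), (G1), (7) and Step 2, we have $\eta\ge(mc^2-C')\omega$. Take $m$ large. ∎

**Proof of Theorem B(ii).** Let $\Omega$ be a sublevel set of $\Psi$. Take $A$ and $\eta$ from Lemma 6, and take $\psi$ on $M=\Omega_{reg}\setminus A$ from Lemma 3. Then
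$$2\eta+i\partial\bar\partial\psi\ \ge\ \omega+(\omega+i\partial\bar\partial\psi),$$
so the left side is a complete Kähler metric dominating $\omega$. Proposition 5 and Lemma 1 give an $(n,0)$-form $u$ on $M$ with $\bar\partial u=f$ and $\|u\|^2\le C_f$. By (2), this norm is the same for $\omega$.

Near a point of $A$, Theorem A on $X_{reg}$ gives an $L^2$ solution $u'$ of the same equation. The difference $u-u'$ is square integrable and holomorphic off $A$, so it extends holomorphically. Hence $\bar\partial u=f$ on all of $\Omega_{reg}$.

Thus (1) holds, with $C=C_f$, for test forms supported in any sublevel set. Lemma 1 on $X_{reg}$ finishes the proof. ∎

**Remark.** Theorem 1.2 of [W] transfers Theorem A to a desingularization $\pi:\tilde X\to X$. I claim no simplification of that step, but recall the deduction, following [W2].

Over a small chart $U$, the map $\pi$ is a finite composite of blow-ups. So near the closure of $Y=\pi^{-1}(U)$ there is a psh function $\sigma$ whose Levi form dominates a Kähler form. Take $\varphi$ psh as in §3. The strong openness theorem [GZ] gives
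$$\mathscr I(\pi^*\varphi)=\bigcup_{\delta>0}\mathscr I(\pi^*\varphi+\delta\sigma).$$
By coherence and compactness, one $\delta$ suffices on $Y$. Theorems C and A on $Y$ then show that $\pi_*\mathscr L^\bullet_{\tilde X}$ is exact in positive degrees. Its kernel in degree $0$ is $\omega_X^{GR}(h)\otimes\mathcal O_X(F)$, by change of variables and $L^2$ extension across the exceptional set. It is therefore a fine resolution, and its global sections compute the cohomology on both $X$ and $\tilde X$.

## References

- [AV] A. Andreotti, E. Vesentini, *Carleman estimates for the Laplace–Beltrami equation on complex manifolds*, Publ. Math. IHÉS 25 (1965).
- [BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).
- [D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.
- [D82] J.-P. Demailly, *Estimations L² pour l'opérateur ∂̄ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).
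- [D92] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).
- [G] H. Grauert, *Charakterisierung der Holomorphiegebiete durch die vollständige Kählersche Metrik*, Math. Ann. 131 (1956).
- [GZ] Q. Guan, X. Zhou, *A proof of Demailly's strong openness conjecture*, Ann. of Math. 182 (2015).
- [H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
- [O] T. Ohsawa, *Vanishing theorems on complete Kähler manifolds*, Publ. RIMS 20 (1984).
- [PS] W. Pardon, M. Stern, *L²-∂̄-cohomology of complex projective varieties*, J. Amer. Math. Soc. 4 (1991).
- [R] J. Ruppenthal, *L²-theory for the ∂̄-operator on compact complex spaces*, Duke Math. J. 163 (2014).
- [Se] M. Sera, *About top-degree L²- and L²,loc-Dolbeault cohomologies of complex spaces with pseudoconvex boundaries*, arXiv:2605.26700.
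- [SZ] J. Shentu, C. Zhao, *MacPherson's conjecture via Hörmander estimate*, arXiv:2002.06882.
- [W] Y. Watanabe, *L²-Dolbeault resolutions and Nadel vanishing on weakly pseudoconvex complex spaces with singular Hermitian metrics*, arXiv:2602.03332.
- [W2] Y. Watanabe, *Griffiths and Nakano positivity and Nakano–Nadel vanishing theorems for singular Hermitian metrics on complex spaces*, arXiv:2606.16275.
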